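\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Iind}{\mathcal{I}^{\mathrm{ind}}}
\newcommand{\BB}{\mathbf{B}}

\begin{document}

\title[Dual projection functors and scattered subwords]{Monoids of dual projection functors\\ via scattered subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the presentations, due to Grensing and Mazorchuk, for the monoid
of all ideals and the monoid of indecomposable ideals in the path algebra of an admissible tree quiver.
The main step is that an element of a Hecke-Kiselman monoid is determined by the paths which it contains
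as scattered subwords. The second presentation turns out to need one additional relation for each maximal
path in the quiver.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $A$ be the path algebra of a tree quiver $Q$. Tensoring with a two-sided ideal of $A$ is called a
\emph{dual projection functor}, and composition of such functors corresponds to multiplication of ideals.
Grensing and Mazorchuk introduced these functors in \cite{GrM} as a source of finitary $2$-categories.
Their main results, see \cite[Subsection~7.3]{GrM}, concern \emph{admissible} trees, in which each vertex
of degree at least three is a sink or a source. The first identifies the monoid $\II$ of all ideals with
the Hecke-Kiselman monoid of $Q$. The second is a presentation for the monoid $\Iind$ formed by the
indecomposable ideals and zero.

The proofs in \cite{GrM} classify indecomposable ideals by certain functions on the vertices and find
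generators by a case analysis. Completeness of the relations is then deduced from effectiveness of a linear
representation, proved by Forsberg in \cite{Fo1} by gluing from the case treated in \cite{GaM}.
Earlier, Grensing had obtained defining relations for the related monoid of projection functors of an
admissible tree by constructing normal forms, see \cite{Gr}.

The aim of this paper is to prove both presentations without any of these ingredients. We view a path as a
word in the vertices. A product $J_{x_1}\cdots J_{x_k}$ of maximal ideals is spanned by the paths which are not
scattered subwords of $x_1\cdots x_k$ (Lemma~\ref{lem1}). These subwords determine the corresponding element of
the Hecke-Kiselman monoid, by induction on $k$ (Proposition~\ref{prop5}). Every ideal is such a product,
by removal of a leaf (Proposition~\ref{prop7}). These three statements make up the whole proof of the first
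presentation, which is Theorem~\ref{thm11}. The second one, Theorem~\ref{thm12}, is reduced to them by
looking at a shortest word for a given element.

The second presentation is not quite correct as stated in \cite{GrM}. We prove that the relations listed there
imply every equality between non-zero products of generators. However, they miss one vanishing product for each
maximal path of $Q$, and Theorem~\ref{thm12} shows that this is the only discrepancy.
Example~\ref{ex13} exhibits it for a quiver with three vertices.

Several ideas below have earlier sources. Comparing words by their scattered subwords goes back to Simon
\cite{Si}, and was applied to identities of Hecke-Kiselman monoids in \cite{AVZ}. Lemma~\ref{lem3} is known,
see \cite{KM,Gr,AD}. The closest precedents for Proposition~\ref{prop5} known to us are the effective
representations in \cite{KM,GaM,Fo1} and the theorem of Aragona and D'Andrea \cite{AD}, proved by confluence,
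that reduced words are unique up to commutations. Indecomposability of ideals is expressed as connectedness in
\cite{GrM,Zh,Fo2}. The idea of passing to the intersection of the supports of the factors is taken from
\cite{GrM}. The proofs of the main results do not rely on any statement from these papers.

Section~\ref{s2} contains preliminaries. Section~\ref{s3} treats Hecke-Kiselman monoids of arbitrary acyclic
quivers; as a by-product, Remark~\ref{rem6} confirms a conjecture from \cite{Gr}. Section~\ref{s4} studies ideals
for admissible trees, and Section~\ref{s5} gives the two presentations.

\section{Preliminaries}\label{s2}

\subsection{Words and paths}\label{s2.1}

Let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$. A \emph{subword} of a word is
obtained by deleting some of its letters, and a \emph{factor} is a subword formed by consecutive letters.
A \emph{path} is a non-empty word $x_1x_2\cdots x_m$ over $Q_0$ such that there is an arrow $x_{k+1}\to x_k$
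for each $k<m$. Thus, as in \cite{GrM}, paths are composed from right to left, and one-letter words are the
trivial paths. For a word $w$ over $Q_0$, put
\begin{displaymath}
\PP(w):=\{p\,:\,p\text{ is a path and a subword of }w\}.
\end{displaymath}
We identify sets of vertices, and also paths, with the full subquivers which they span.

\subsection{Ideals and functors}\label{s2.2}

Outside Section~\ref{s3}, the quiver $Q$ is a tree and $A$ is its path algebra over a field. Paths form a basis
of $A$. The product in $A$ of paths $ux$ and $yv$, where $x,y\in Q_0$, is $uxv$ if $x=y$ and is zero otherwise.
We write $e_x$ for the trivial path $x$ viewed as an element of $A$.

All ideals are two-sided, and $\II$ denotes the monoid of ideals under multiplication. Since
$\dim e_xAe_y\leq 1$, an ideal is spanned by the paths which it contains. The set of paths which it does not
contain is closed under taking non-empty factors. We denote by $\Iind$ the set consisting of $0$ and all
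ideals which are indecomposable as bimodules.

The dual projection functor of $I\in\II$ is $I\otimes_A{}_-$. As $A$ is hereditary, $I$ is a projective right
module, so $I\otimes_AJ\cong IJ$ for all $J\in\II$. Moreover, the functor determines the bimodule $I$ up to
isomorphism, and hence the set of paths in $I$. So $\II$ is also the monoid of isomorphism classes of dual
projection functors.

\subsection{Products of maximal ideals}\label{s2.3}

For $x\in Q_0$, let $J_x$ be the ideal spanned by all paths other than $e_x$. For a word $w=x_1\cdots x_k$,
put $J_w:=J_{x_1}\cdots J_{x_k}$, the empty product being $A$.

\begin{lemma}\label{lem1}
The ideal $J_w$ is spanned by the paths which do not belong to $\PP(w)$.
\end{lemma}

\begin{proof}
This is clear for the empty word. Let $w=xw'$. A path $p$ lies in $J_xJ_{w'}$ if and only if it is the product
of a path other than $e_x$ and a path in $J_{w'}$. If $p$ does not begin with $x$, this means that $p\in J_{w'}$.
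If $p=xq$, it means that $q$ is non-empty and $q\in J_{w'}$. By induction, in both cases the condition says
that $p$ is not a subword of $xw'$.
\end{proof}

\begin{example}\label{ex2}
For the quiver $1\to2\to3$ we have $\PP(213)=\{1,2,3,21\}$. Hence $J_2J_1J_3$ is spanned by the remaining paths
$32$ and $321$.
\end{example}

\section{Hecke-Kiselman monoids and subwords}\label{s3}

\subsection{Reduced words}\label{s3.1}

In this section $Q$ is any finite quiver without oriented cycles. Its \emph{Hecke-Kiselman monoid}, see
\cite{GaM}, is the quotient of the free monoid on $Q_0$ by the congruence $\sim$ generated by
\begin{equation}\label{eq1}
\begin{array}{ll}
xx\sim x&\text{for all }x;\\
xy\sim yx&\text{if $x$ and $y$ are distinct and not adjacent};\\
xyx\sim yxy\sim xy&\text{if $xy$ is a path}.
\end{array}
\end{equation}
A word is \emph{reduced} if it has minimal length in its class. Factors of reduced words are reduced.

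\begin{lemma}\label{lem3}
If $xux$ is reduced, where $x\in Q_0$, then $u$ contains letters $y$ and $z$ such that $yx$ and $xz$ are paths.
\end{lemma}

\begin{proof}
Suppose that there is no such $y$. Then $xtx\sim xt$ for each letter $t$ of $u$, by \eqref{eq1}. It follows by
induction on the length of $u$ that $xux\sim xu$: this is clear for empty $u$, and
\begin{displaymath}
xtu'x\sim xtxu'x\sim xtxu'\sim xtu'.
\end{displaymath}
So $xux$ is not reduced. Symmetrically, $xux\sim ux$ if there is no such $z$.
\end{proof}

\subsection{Reading a reduced word from its paths}\label{s3.2}

\begin{lemma}\label{lem4}
Let $w$ be a reduced word.
\begin{enumerate}[$($i$)$]
\item\label{lem4.1} If $w=xw'$, then some path beginning with $x$ is a subword of $w$ but not of $w'$.
\item\label{lem4.2} Let $xy$ be a path both of whose letters occur in $w$. The first $x$ in $w$ precedes the first
$y$ if and only if $xq\in\PP(w)$ for every $q\in\PP(w)$ beginning with $y$.
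\item\label{lem4.3} If $w=xw'$, then $\PP(w')$ consists of the non-empty suffixes of those paths in $\PP(w)$ which
do not begin with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove claim~\eqref{lem4.1} by induction on the length of $w$. If $x$ does not occur in $w'$, take the trivial
path $x$. Otherwise, Lemma~\ref{lem3} for the first two occurrences of $x$ gives $w'=uzv$, where $xz$ is a path and
$x$ does not occur in $uz$. By induction, some path $q$ beginning with $z$ is a subword of $zv$ but not of $v$.
The path $xq$ is a subword of $w$. It is not a subword of $w'$, since it would have to be a subword of $v$.

In claim~\eqref{lem4.2}, the ``only if'' part is clear. If the first $y$ precedes the first $x$, write $w=uyv$ with
no $x$ in $u$. Claim~\eqref{lem4.1} gives a path $q$ beginning with $y$ which is a subword of $yv$ but not of $v$.
Then $q\in\PP(w)$ and $xq\notin\PP(w)$.

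For claim~\eqref{lem4.3}, a path in $\PP(w)$ which does not begin with $x$ is a subword of $w'$, and so are its
suffixes. Conversely, let $p\in\PP(w')$. There is nothing to prove unless $p$ begins with $x$. In that case,
Lemma~\ref{lem3} gives a letter $y$ between the first letter of $w$ and the first letter of an occurrence of $p$
in $w'$ such that $yx$ is a path. Then $yp\in\PP(w)$ and $y\neq x$.
\end{proof}

\begin{proposition}\label{prop5}
For words $u$ and $v$ over $Q_0$, we have $u\sim v$ if and only if $\PP(u)=\PP(v)$.
\end{proposition}

\begin{proof}
The words in each line of \eqref{eq1} contain the same paths, namely $\{x\}$, $\{x,y\}$ and $\{x,y,xy\}$,
respectively. Since non-empty factors of paths are paths, $\PP(w_1w_2)$ depends only on $\PP(w_1)$ and $\PP(w_2)$.
So $u\sim v$ implies $\PP(u)=\PP(v)$.

For the converse, we may assume that $u$ and $v$ are reduced, and use induction on the length of $u$. The two words
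involve the same letters, so we may assume $u=xu'$. By Lemma~\ref{lem4}\eqref{lem4.2}, the first occurrences of any two
adjacent vertices come in the same order in $u$ and in $v$. Hence no neighbour of $x$ precedes the first $x$ in
$v$. Commuting this $x$ to the front, we get a reduced word $xv'\sim v$. Now Lemma~\ref{lem4}\eqref{lem4.3} gives
$\PP(u')=\PP(v')$. By induction, $u'\sim v'$, and thus $u\sim v$.
\end{proof}

\begin{remark}\label{rem6}
The following consequence is not used later. The \emph{projection functor} $\mathrm{Pr}_x$ sends a representation
of $Q$ to its quotient by the part of its socle at $x$. By \cite[Proposition~1.1]{Gr}, the isomorphism class of
$\mathrm{Pr}_{x_k}\circ\cdots\circ\mathrm{Pr}_{x_1}$ depends only on the $\sim$-class of $w=x_1\cdots x_k$.
It is conjectured in \cite[Section~1]{Gr} that there are no further relations, for every finite acyclic $Q$.
To see this, take a path $p$ and a uniserial representation whose composition factors, read from the socle, are
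the letters of $p$. The functor $\mathrm{Pr}_x$ removes the socle of a uniserial representation if this socle is
at $x$, and changes nothing otherwise. So the above composition annihilates our representation exactly when
$p\in\PP(w)$. Hence it determines $\PP(w)$, and Proposition~\ref{prop5} applies.
\end{remark}

\section{Ideals for admissible trees}\label{s4}

\subsection{Maximal paths}\label{s4.1}

From now on, $Q$ is an admissible tree with at least two vertices. A path is \emph{maximal} if it is not a proper
factor of another path. The ends of a maximal path are a sink and a source. A letter of a path which is neither
its first nor its last letter is called \emph{inner}. By admissibility, inner letters have degree two in $Q$.
Consequently, each arrow lies on exactly one maximal path, and two different maximal paths can meet only in a sink
or a source.

\subsection{Generators for $\II$}\label{s4.2}

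\begin{proposition}\label{prop7}
Every set $C$ of paths which is closed under taking non-empty factors has the form $\PP(w)$.
\end{proposition}

\begin{proof}
We use induction on $|Q_0|$, starting from the trivial case of one vertex. Let $x$ be a leaf. Reversing all arrows
and all words if necessary, we may assume that $x$ is a sink. Then the paths containing $x$ are the non-empty
prefixes of a single maximal path $X$. The tree $Q\setminus\{x\}$ is admissible, so there is a word $w'$ such that
$\PP(w')$ consists of the paths in $C$ which avoid $x$.

If $X\in C$, then $w=xw'$ has the required property. Otherwise, let $p$ be the longest prefix of $X$ which lies in $C$
(the empty word if there is none), and put $w=w'p$. Clearly, $C\subset\PP(w)$. A path $q\in\PP(w)\setminus\PP(w')$
ends with a letter of $p$. All letters of $p$ other than $x$ are inner letters of $X$ and thus have degree two.
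Reading $q$ backwards, we see that $q$ is a factor of $p$. Hence $q\in C$.
\end{proof}

\subsection{Summands of maximal ideals}\label{s4.3}

Let $\mathbf{K}'$ be the set of all sinks and sources which are not leaves. For $s\in\mathbf{K}'$ and a connected
component $\Gamma$ of $Q\setminus\{s\}$, let $J_s^{\Gamma}$ be the span of all paths in $\Gamma\cup\{s\}$ other than
$e_s$. Since $s$ is never an inner letter, we have a decomposition into ideals
\begin{equation}\label{eq2}
J_s=\bigoplus_{\Gamma}J_s^{\Gamma}.
\end{equation}
Let $\BB$ consist of all $J_x$ with $x\notin\mathbf{K}'$ and all $J_s^{\Gamma}$; the latter are called \emph{split}.
Each $g\in\BB$ has a \emph{root} $r(g)$ and a \emph{support} $T(g)$, defined by
\begin{displaymath}
r(J_x)=x,\quad T(J_x)=Q,\qquad r(J_s^{\Gamma})=s,\quad T(J_s^{\Gamma})=\Gamma\cup\{s\}.
\end{displaymath}
We put $\Gamma(g):=T(g)\setminus\{r(g)\}$. All neighbours of vertices in $\Gamma(g)$ belong to $T(g)$. If $g\neq h$ have the
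same root, then $\Gamma(g)$ and $\Gamma(h)$ are disjoint.

For a word $w=g_1\cdots g_k$ over $\BB$, let $I_w$ be the product of the ideals $g_1,\dots,g_k$, and put
$r(w):=r(g_1)\cdots r(g_k)$ and $T(w):=\bigcap_jT(g_j)$. For the empty word, $I_w=A$ and $T(w)=Q$.
Every path in $I_w$ belongs to all $g_j$ and hence lies in $T(w)$. Inside $T(w)$, the ideals $g_j$ and $J_{r(g_j)}$
contain the same paths. So Lemma~\ref{lem1} gives
\begin{equation}\label{eq3}
I_w=\mathrm{span}\{p\,:\,p\text{ is a path in }T(w)\text{ and }p\notin\PP(r(w))\}.
\end{equation}

\subsection{Clean words}\label{s4.4}

Call a word $w$ over $\BB$ \emph{clean} if $r(g)\in\Gamma(h)$ whenever $g\neq h$ both occur in $w$. All letters of
$r(w)$ then lie in $T(w)$.

For example, let $X=x_1\cdots x_m$ be a maximal path, and let $g_j$ be the unique element of $\BB$ with root $x_j$ whose
support contains $X$. The word
\begin{displaymath}
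z_X:=g_1\cdots g_m
\end{displaymath}
is clean and $r(z_X)=X$. Also $T(z_X)=X$, because each end of $X$ is either a leaf of $Q$ or the root of a split
letter of $z_X$.

\begin{lemma}\label{lem8}
Let $w$ be a clean word.
\begin{enumerate}[$($i$)$]
\item\label{lem8.1} If $I_w=0$, then $T(w)$ is a maximal path.
\item\label{lem8.2} If $I_w\neq0$, then $I_w$ is indecomposable and $T(w)$ is the union of the maximal paths which
belong to $I_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=T(w)$. Let $h$ be a split letter of $w$. The support of any other letter of $w$ contains all neighbours of $r(h)$,
so $r(h)$ has exactly one neighbour in $T$. If $w$ has no split letters, then $T=Q$. In either case, $T$ is a subtree with
at least one arrow, and
\begin{equation}\label{eq4}
\text{each sink or source of $Q$ which occurs in $r(w)$ is a leaf of $T$.}
\end{equation}
A support which contains an arrow contains the maximal path through this arrow. Hence $T$ is a union of maximal paths.

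Suppose that one of these maximal paths, say $X$, is a subword of $r(w)$. Its ends are leaves of $T$ by \eqref{eq4}, and its
inner letters have degree two. So $T=X$, and $I_w=0$ by \eqref{eq3}.

Otherwise, all maximal paths in $T$ belong to $I_w$. In particular, $I_w\neq0$, and it remains to prove indecomposability.
Let $I_w=I'\oplus I''$. Both summands are ideals, so each path in $I_w$ belongs to one of them. If two maximal paths in
$T$ meet at $s$, then $s$ does not occur in $r(w)$ by \eqref{eq4}. Hence $e_s\in I_w$, and the summand containing $e_s$
contains both paths. As $T$ is connected, all its maximal paths belong to the same summand. The other summand contains no
maximal path, so it is zero.
\end{proof}

\section{The two presentations}\label{s5}

\subsection{Relations}\label{s5.1}

Consider the following relations, where $g,h\in\BB$.
\begin{enumerate}[(R1)]
\item $gg=g$; \ $gh=hg$ if $r(g)$ and $r(h)$ are distinct and not adjacent; \ $ghg=hgh=gh$ if $r(g)r(h)$ is a path.
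\item $gh=hg=h$ if $r(g)\notin T(h)$ and $T(h)\subset T(g)$.
\item $gh=0$ if $T(g)\cap T(h)=\varnothing$, or if $g\neq h$ and $r(g)=r(h)$.
\item $z_X=0$ for each maximal path $X$.
\end{enumerate}
They all hold in $\II$ by \eqref{eq3}. Indeed, the words in (R1) have the same $T$ and equivalent words of roots. In (R2),
the vertex $r(g)$ lies on no path in $T(gh)=T(h)$. In (R3) and (R4), every path in $T(w)$ is a subword of $r(w)$, where
$w$ is the left hand side.

Let $S$ be the monoid with zero generated by $\BB$ subject to (R1)--(R3) only.

\begin{lemma}\label{lem9}
Every non-zero element of $S$ is represented by a clean word.
\end{lemma}

\begin{proof}
Suppose that a shortest representative $w$ is not clean. Choose occurrences in $w$ of letters $g\neq h$ with
$r(g)\notin\Gamma(h)$, as close to each other as possible. By this choice, each letter $f$ between them is different from $h$,
and so, by the same choice, satisfies $r(f)\in\Gamma(h)$.

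If $r(g)=r(h)$, then, by symmetry, also $r(f)\in\Gamma(g)$. Hence there is no such $f$, and $w=0$ by (R3).

Otherwise, $r(g)\notin T(h)$. Then $r(g)$ is neither equal nor adjacent to any $r(f)$, so (R1) moves $g$ next to $h$.
The tree $T(h)$ lies in one component of $Q\setminus\{r(g)\}$, so it is either contained in $T(g)$ or disjoint from it.
Thus either (R2) shortens $w$ or (R3) gives $w=0$. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{lem10}
If $u$ and $v$ are clean, $T(u)=T(v)$ and $I_u=I_v$, then $u=v$ in $S$.
\end{lemma}

\begin{proof}
Put $T=T(u)$. All letters of $r(u)$ and $r(v)$ lie in $T$, so \eqref{eq3} gives $\PP(r(u))=\PP(r(v))$. By
Proposition~\ref{prop5}, a sequence of relations \eqref{eq1} transforms $r(u)$ into $r(v)$, and these relations do not change
the set of letters. Since $T$ contains an arrow by Lemma~\ref{lem8}, each vertex is the root of at most one $g\in\BB$ with
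$T\subset T(g)$. Replacing the vertices by these generators, we get a sequence of relations (R1) which transforms $u$ into $v$.
\end{proof}

\subsection{The main results}\label{s5.2}

\begin{theorem}\label{thm11}
Let $Q$ be an admissible tree. The monoid $\II$ is generated by the ideals $J_x$, where $x\in Q_0$, with defining relations
\begin{enumerate}[$($a$)$]
\item $J_x^2=J_x$;
\item $J_xJ_y=J_yJ_x$ if $x$ and $y$ are not adjacent;
\item $J_xJ_yJ_x=J_yJ_xJ_y=J_xJ_y$ if there is an arrow $y\to x$.
\end{enumerate}
In other words, the monoid of dual projection functors is the Hecke-Kiselman monoid of $Q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem1} and Proposition~\ref{prop7}, every ideal has the form $J_w$. By Lemma~\ref{lem1} and
Proposition~\ref{prop5}, we have $J_u=J_v$ if and only if $u\sim v$.
\end{proof}

\begin{theorem}\label{thm12}
Let $Q$ be an admissible tree with at least two vertices.
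\begin{enumerate}[$($i$)$]
\item\label{thm12.1} The set $\Iind$ is the submonoid of $\II$ generated by $\BB$.
\item\label{thm12.2} If $I_u=I_v\neq0$, then $u=v$ is a consequence of {\rm(R1)--(R3)}.
\item\label{thm12.3} The elements of $S$ which map to the zero ideal are $0$ and the $z_X$, where $X$ runs through the maximal
paths. These elements are pairwise different.
\end{enumerate}
Consequently, {\rm(R1)--(R4)} are defining relations for $\Iind$ as a monoid with zero.
\end{theorem}

\begin{proof}
By Lemmata~\ref{lem9} and~\ref{lem8}, each $I_w$ is zero or indecomposable, and $0=I_{z_X}$. Conversely, let $I$ be an
indecomposable ideal. Write $I=J_{x_1}\cdots J_{x_k}$ by Theorem~\ref{thm11}. Expanding by \eqref{eq2}, we get
$I=\sum_wI_w$, where $w$ runs through the words with $r(w)=x_1\cdots x_k$. Two such words differ in some position, and their
letters in this position have no path in common. So the sum is direct, and $I=I_w$ for some $w$. This proves
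claim~\eqref{thm12.1}.

In claim~\eqref{thm12.2}, we may assume that $u$ and $v$ are clean, by Lemma~\ref{lem9}. Then $T(u)=T(v)$ by
Lemma~\ref{lem8}\eqref{lem8.2}, and Lemma~\ref{lem10} applies.

A non-zero element of $S$ which maps to the zero ideal is represented by a clean word $u$. By Lemma~\ref{lem8}\eqref{lem8.1},
$T(u)$ is a maximal path $X$, so $u=z_X$ in $S$ by Lemma~\ref{lem10}. Finally, for a maximal path $X$ and $g\in\BB$, put
$\chi_X(g)=1$ if $X\subset T(g)$ and $\chi_X(g)=0$ otherwise. This respects (R1)--(R3), so it defines a homomorphism from $S$ to
the multiplicative monoid $\{0,1\}$ with $\chi_X(0)=0$. We have $\chi_X(z_Y)=1$ if and only if $X=Y$. Claim~\eqref{thm12.3} follows.
\end{proof}

\subsection{Comparison with the original list of relations}\label{s5.3}

The relations for $\Iind$ in \cite[Subsection~7.2]{GrM} form thirteen families (a)--(m). We check that they define exactly the
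monoid $S$.
\begin{itemize}
\item Families (c) and (l) are (R3). Given these, families (a), (b) and (d)--(h) amount to (R1).
\item Family (m) is (R2) for non-split $g$. Family (k) says that $gh=h$ for split $g$ and $h$ with $T(h)\subset T(g)$. For $g\neq h$,
this inclusion forces $r(g)\notin T(h)$, so (k) is one half of (R2) for split $g$. The other half follows, as (R1) gives
$ghg=hgh$ and hence $hg=ghg=hgh=h$.
\item Families (i) and (j) say that $hgh'=0$ if $h\neq h'$ have the same root and $r(g)$ is adjacent to it. They follow from (R2) and
(R3). Indeed, $r(g)$ lies outside $T(h)$ or outside $T(h')$, so the word is either zero or equal to $hh'=0$.
\end{itemize}
Thus Theorem~\ref{thm12}\eqref{thm12.2} is the second main theorem of \cite{GrM} for all non-zero products. For products equal to
zero, Theorem~\ref{thm12}\eqref{thm12.3} shows that (R4) has to be added, and the homomorphisms $\chi_X$ show that no relation in (R4)
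can be left out.

\begin{example}\label{ex13}
Let $Q$ be the quiver $1\to2\leftarrow3$. The ideal $J_2^{\{1\}}$ is spanned by the paths $1$ and $21$, so it is contained in $Ae_1$.
Since $e_1J_1=0$, we have $J_2^{\{1\}}J_1=0$. This is the relation $z_{21}=0$. It does not follow from (a)--(m), because those
relations remain true when $J_2^{\{3\}}$ is sent to $0$ and the other three generators are sent to $1$. Here $\Iind$ has $9$ elements,
while $S$ has $11$.
\end{example}

\end{document}
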